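\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\Ub}{\mathbf U_\bullet}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
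\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\TT}{\mathbb T}
\newcommand{\bj}{\mathbf j}
\newcommand{\sfg}{\mathsf g}
\newcommand{\sfk}{\mathsf k}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sft}{\mathsf t}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\Up}{\Upsilon}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\lr}[1]{{}_{#1}r}
\allowdisplaybreaks[1]

\begin{document}

\title[Quantum supersymmetric pairs and universal $K$-matrices]{Quantum supersymmetric pairs and universal $K$-matrices via odd reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct universal $K$-matrices for quantum supersymmetric pairs of all basic types, with black nodes of arbitrary parity. They solve the reflection equation, twisted in the outer case, on all finite-dimensional weight modules. For inner pairs they make the modules over the iquantum supergroup into a braided module category. We also prove, without using Serre relations, that every involution in Satake form of a symmetrizable Kac--Moody superalgebra has a flat coideal quantization with a quasi $K$-matrix. For all these pairs we construct relative braid group symmetries, including the odd ones, and in finite type we factorize the quasi $K$-matrix into rank one pieces.
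\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The universal $R$-matrix of a quantum group solves the Yang--Baxter equation on all finite-dimensional modules at once. The same holds for the quantum supergroups attached by Yamane \cite{Ya94} to basic Lie superalgebras. In the super case the simple systems are not all conjugate under the Weyl group $W$. They are connected by even and odd reflections, and Lusztig's symmetries become isomorphisms between the algebras of different Dynkin diagrams; see \cite{Ya99,He10}.

A quantum symmetric pair consists of a quantum group $\U$ and a coideal subalgebra $\Ui$ quantizing the fixed points of an involution $\theta$; see \cite{Le99,Ko14}. Much of the recent theory rests on three structures. The first is the quasi $K$-matrix $\Up$ of Bao and Wang \cite{BW18}. The second is the universal $K$-matrix of Balagovi\'c and Kolb \cite{BK19}, which solves the reflection equation and yields braided module categories \cite{Ko20}; see also \cite{AV22}. The third is the relative braid group action of Wang and Zhang \cite{WZ23,Zh23}, along which $\Up$ factorizes, as predicted in \cite{DK19}.

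These structures are only partly known in the super setting. Kolb and Yakimov \cite{KY20} treated quasi-split pairs for Nichols algebras. Assuming an Iwasawa decomposition, they obtained quasi $K$-matrices and a weak form of universal $K$-matrix. Shen \cite{Sh25} treated type AIII. Shen and Wang \cite{SW25} proved a basis theorem and constructed $\Up$ for basic types with even black nodes, and they proposed the universal $K$-matrix as a next step. Further diagrams appear in \cite{AMS25,AMS26,MS26}, and solutions of the reflection equation on natural modules in \cite{AMS25,AM26,RS26}. Serre relations were computed by Cui and Shen \cite{CS26} in type A, and by Chen, Ruan and Zhu \cite{CRZ26} in quasi-split type via iHopf algebras. Shen and Zhang \cite{SZ26} constructed relative braid group symmetries in type sAIII, as a first step toward all basic types.

There are two obstacles to a general theory. First, the proofs that $\Ui$ has the expected size and that $\Up$ exists inspect the many super Serre relations, as does the construction of the twisted compatible map in \cite{CRZ26}. Second, the universal $K$-matrix of \cite{BK19} involves Lusztig's operators for two longest elements. In the super case these are products of even and odd reflections, and an odd reflection does not act on modules.

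\subsection{Goal}
We remove both obstacles and establish all three structures for all basic types, with no condition on the parity of the black nodes. The first and the third are obtained for Kac--Moody superalgebras as well.

\subsection{Main results}
Let $\g$ be a symmetrizable Kac--Moody superalgebra, for instance a basic or an affine one, with simple roots $\Pi$. Let $\theta$ be an involutive automorphism preserving the Cartan subalgebra and the invariant form. We say that $\theta$ is \emph{in Satake form} if there is a subset $X\subset\Pi$ of finite type such that $\theta$ fixes $e_j,f_j$ for $j\in X$ and sends the positive roots outside $\Z X$ to negative roots. For basic $\g$, every involution with an Iwasawa decomposition takes this form for a suitable $\Pi$. By Sherman \cite{She22}, if $\theta$ preserves the form, then $\theta$ or its product with the parity automorphism has such a decomposition.

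The iquantum supergroup $\Ui$ is built from an automorphism $\vt$ of $\U$; see Definition \ref{def:Ui}. We call $\Ui$ \emph{flat} if it has the expected monomial basis; see Definition \ref{def:flat}.

\begin{alphatheorem}[Theorems \ref{thm:flat} and \ref{thm:super}]\label{A}
Every involution $\theta$ of $\g$ in Satake form has a quantization $\vt$ for which $\Ui$ is flat. Every flat $\Ui$ has a quasi $K$-matrix $\Up$, which satisfies $b\Up=\Up\vt^{-1}(b)$ for $b\in\Ui$.
\end{alphatheorem}

We construct $\Up$ in the quantum shuffle algebra, where there is no obstruction. The antipode acts on the first obstruction to $\Up\in\widehat\U^+$ by $-1$. When $\theta^2=1$, it acts on each component of $\Up$ by a scalar tending to $+1$ as $q\to1$. So the obstruction vanishes.

The next two theorems assume only flatness. They therefore also apply to the pairs of \cite[Theorem B]{SW25} that come from automorphisms of order $4$. A Satake subdiagram $J\supset X$ of finite type determines a new simple system $\mathbf r_J\Pi$ and a Lusztig isomorphism $T$ from $\U$ onto the corresponding quantum supergroup. Put $\vt'=T\vt T^{-1}$.

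\begin{alphatheorem}[Theorems \ref{thm:braid} and \ref{thm:factor}]\label{B}
If $\Ui$ is flat, then $\mathbf T_J(b)=T(\Up_J^{-1}b\Up_J)$ defines an isomorphism from $\Ui$ onto the iquantum supergroup of $\vt'$, which is again flat. The isomorphisms of real rank one satisfy the braid relations, and $\Up_J$ is a product of quasi $K$-matrices of real rank one.
\end{alphatheorem}

It follows that, in basic type, all Satake diagrams of one involution give isomorphic algebras $\Ui$ for suitably matched parameters (Corollary \ref{cor:indep}). The dependence on the diagram was raised in \cite{SW25,SZ26}.

Our main result is the following. Write $R^{\phi}=(\phi\otimes\Id)(R)$.

\begin{alphatheorem}[Theorem \ref{thm:K}]\label{C}
Let $\g$ be basic and $\Ui$ flat. There is an invertible operator $\cK$, acting naturally on all finite-dimensional weight modules, such that
\[
\cK b=\phi^{-1}(b)\cK\quad(b\in\Ui),\qquad
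\Delta(\cK)=(\phi^{-1})^{\otimes2}(\Omega^{-1}R_{21})\,\cK_2R^{\phi^{-1}}\cK_1 .
\]
Here the automorphism $\phi$ and the twist $\Omega$ depend only on the coset $W\theta$. If $\theta\in W$, then $\phi=\Id$ and $\Omega=1$, so that
\[
R_{21}\cK_2R\cK_1=\cK_1R_{21}\cK_2R,
\]
and the $\Ui$-modules form a braided module category.
\end{alphatheorem}

The key point is that every element of $W$ acts on modules with the expected coproduct, even if its reduced expressions contain odd reflections (Theorem \ref{thm:Weyl}). This holds because the square of an odd reflection is inner.

\subsection{Organization}
Section \ref{sec:pre} sets up quantum supergroups and their coideal subalgebras. Theorem \ref{A} is proved in Section \ref{sec:quasi} and Theorem \ref{B} in Section \ref{sec:braid}. In Section \ref{sec:Weyl} we construct the Weyl group operators, and in Section \ref{sec:K} we prove Theorem \ref{C}. The last two sections do not depend on Section \ref{sec:braid}.

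\section{Preliminaries}\label{sec:pre}

In this section we fix conventions. All signs are absorbed into a bicharacter, so the setting also includes Nichols algebras with symmetric diagonal braiding. We write $x\doteq y$ if $x$ is a nonzero multiple of $y$.

\subsection{Root data}
Let $\Bbbk$ be an algebraically closed field of characteristic $0$. Let $P$ be an abelian group with a symmetric bicharacter $\chi:P\times P\to\Bbbk^\times$, and let $\Pi=\{\al_i\}_{i\in\I}\subset P$ be finite and linearly independent. Put $Q=\Z\Pi$ and $Q^+=\N\Pi$. We identify subsets of $\Pi$ and of $\I$.

For distinct $\al,\ga\in\Pi$, let $m=m_{\al\ga}$ be the least $s\in\N$ for which
\begin{equation}\label{eq:m}
\big(1+\chi(\al,\al)+\dots+\chi(\al,\al)^s\big)\big(1-\chi(\al,\al)^s\chi(\al,\ga)^2\big)
\end{equation}
vanishes. Put $s_\al\Pi=\{-\al\}\cup\{\ga+m_{\al\ga}\al\mid\ga\neq\al\}$. We assume that these reflections can be iterated indefinitely, and we call the resulting sets \emph{bases}. Let $\Phi$ be the union of all bases and $\Phi^+_\Pi=\Phi\cap\N\Pi$.

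We recall some facts from \cite{HY08,HS20}. Every root in $\Phi$ is positive or negative, and $s_\al$ changes the signs of $\pm\al$ only. The least number of reflections leading from $\Pi$ to $\Pi'$ is the distance $|\Phi^+_\Pi\setminus\Phi^+_{\Pi'}|$. A subset $J\subset\Pi$ has \emph{finite type} if $\Phi_J=\Phi\cap\Z J$ is finite. Changing the signs of all roots in $\Phi_J$ then gives a base
\[
\Pi^J=(-J)\cup\{\ga^J\mid\ga\in\Pi\setminus J\},\qquad \ga^J\in\ga+\N J.
\]

\begin{exa}\label{ex:super}
Let $\g$ be a symmetrizable Kac--Moody superalgebra with Cartan subalgebra $\h$; see \cite{Se11}. Thus $\g$ is contragredient, and in every simple system each $\al$ is odd isotropic or satisfies $-2(\al,\ga)/(\al,\al)\in2^{p(\al)}\N$ for all other simple $\ga$. Here $p$ is the parity. In basic type A we take $\g=\mathfrak{gl}(m|n)$. Let $\Bbbk$ be the field of Puiseux series in $\hbar$ over $\C$, put $q^z=e^{z\hbar}$, and set
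\[
P=\h^*\times\Z/2,\qquad \chi\big((\la,a),(\mu,b)\big)=(-1)^{ab}q^{(\la,\mu)}.
\]
A root $\al$ is identified with $(\al,p(\al))$. The bases are the simple systems of $\g$ obtained by even and odd reflections.
\end{exa}

\subsection{Quantum supergroups}
The quantum shuffle algebra $\Sh$ of \cite{Ro98} has the words in $\I$ as a basis. It is graded by $Q^+$, and we write $|x|$ for the weight of $x$. Let $\lr i$ and $r_i$ delete an initial and a final letter $i$, respectively, and kill all other words. Let $\chi_i$ be the operator $x\mapsto\chi(\al_i,|x|)x$. The product satisfies
\begin{equation}\label{eq:Leibniz}
\lr i(xy)=\lr i(x)\,y+\chi_i(x)\,\lr i(y),\qquad
r_i(xy)=x\,r_i(y)+r_i(x)\,\chi_i(y).
\end{equation}
Reversal of words is an anti-automorphism $\sigma$. Deconcatenation makes $\Sh$ a braided Hopf algebra. For $\mu=\al_{i_1}+\dots+\al_{i_n}$, its antipode on $\Sh_\mu$ is
\begin{equation}\label{eq:antipode}
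\underline S=\epsilon(\mu)\,\sigma,\qquad \epsilon(\mu)=(-1)^n\prod_{a<b}\chi(\al_{i_a},\al_{i_b}).
\end{equation}
Let $\U^+\subset\Sh$ be generated by the one-letter words $E_i$, and let $\cI$ be the ideal of relations among them in the free algebra. If the words are declared orthonormal, then $\U^+_\mu=\cI_\mu^\perp$.

The Hopf algebra $\U=\U_\Pi=\U^-\otimes\U^0\otimes\U^+$ is generated by $E_i,F_i$ and the group algebra $\U^0=\bigoplus_{\la\in P}\Bbbk K_\la$. Both the $E_i$ and the $F_i$ satisfy $\cI$, and $|F_i|=-\al_i$. With $K_i=K_{\al_i}$ we have
\begin{gather*}
K_\la xK_\la^{-1}=\chi(\la,|x|)x,\qquad E_iF_j-F_jE_i=\delta_{ij}(K_i-K_i^{-1}),\\
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,
\end{gather*}
and the $K_\la$ are grouplike. We also index generators by simple roots. For $x\in\U^+$,
\begin{equation}\label{eq:comm}
xF_i-F_ix=r_i(x)K_i-K_i^{-1}\,\lr i(x).
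\end{equation}
Let $\U_J$ be generated by $E_j,F_j,K_j^{\pm1}$ for $j\in J$. Put $\ad(x)(u)=x_{(1)}uS(x_{(2)})$ and $u\triangleleft x=S(x_{(1)})ux_{(2)}$.

In Example \ref{ex:super}, $\U$ is the quantum supergroup of \cite{Ya94}, with the parity element $\varrho=K_{(0,1)}$ adjoined. The usual generators are $E_i$, $K_i\varrho^{p(i)}$ and multiples of $F_i\varrho^{p(i)}$.

A \emph{weight module} is a $P$-graded module $M$ on which $K_\la$ acts in weight $\mu$ by $\chi(\la,\mu)$. We use the following maps.
\begin{itemize}
\item The anti-automorphism $\sigma$ fixes $E_i,F_i$ and inverts $K_\la$. The automorphism $\omega$ exchanges $E_i,F_i$ and inverts $K_\la$; it reverses the coproduct.
\item An automorphism $g$ of $(P,\chi)$ gives a Hopf isomorphism $g_*:\U_\Pi\to\U_{g\Pi}$.
\item A character $t$ of $Q$ gives a \emph{rescaling} $x\mapsto t(|x|)x$. We write $\sim$ for equality of isomorphisms up to a rescaling.
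\item Let $f\in\End(P)$ be self-adjoint for $\chi$. As $\Bbbk^\times$ is divisible, there is $\xi_f:P\to\Bbbk^\times$ with $\xi_f(\la+\mu)=\xi_f(\la)\xi_f(\mu)\chi(\la,f\mu)$. Then $G_f(x)=\xi_f(|x|)\,xK_{f|x|}$ is an automorphism. On weight modules it is conjugation by $\xi_f$.
\end{itemize}
Let $\kappa_f$ act on $M_\la\otimes N_\mu$ by $\chi(\la,f\mu)$, and put $\kappa=\kappa_{\Id}$. Then $\Delta(\xi_f)=\kappa_f(\xi_f\otimes\xi_f)$ and
\[
\kappa_f(x\otimes y)\kappa_f^{-1}=xK_{f|y|}\otimes K_{f|x|}y.
\]
We also use this rule formally.

There is a unique series $\Xi\in1+\prod_{\mu\ne0}\U^-_{-\mu}\otimes\U^+_\mu$ such that $R=\kappa\Xi$ satisfies $R\Delta(x)=\Delta^\op(x)R$; see \cite[Chapter 4]{Lu93} and \cite{AY15}. Moreover,
\[
(\Delta\otimes\Id)R=R_{13}R_{23},\qquad(\Id\otimes\Delta)R=R_{13}R_{12},\qquad\omega^{\otimes2}(\Xi)=\Xi_{21}.
\]
We write $\Xi_J$ for the corresponding series of $\U_J$.

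\subsection{Lusztig isomorphisms}
The following results of Heckenberger are stated with his $L_i$ specialized to $K_i^{-1}$.

\begin{prp}[{\cite[Sections 5 and 6]{He10}}]\label{prp:He}
For any two bases there is a weight-preserving isomorphism $T_{\Pi,\Pi'}:\U_{\Pi'}\to\U_\Pi$ fixing $\U^0$, defined up to rescaling, with the following properties.
\begin{enumerate}
\item The map $T=T_{\Pi,s_\al\Pi}$ satisfies
\begin{align*}
T(E_{-\al})&\doteq F_\al K_\al,& T(E_{\ga+m\al})&\doteq\ad(E_\al^m)(E_\ga),\\
T(F_{-\al})&\doteq E_\al K_\al^{-1},& T(F_{\ga+m\al})&\doteq F_\ga\triangleleft F_\al^m.
\end{align*}
\item $T_{\Pi,\Pi'}T_{\Pi',\Pi''}\sim T_{\Pi,\Pi''}$ if the distances add.
\item $\omega T_{\Pi,\Pi'}\sim T_{\Pi,\Pi'}\omega$ and $\sigma T_{\Pi,\Pi'}^{-1}\sigma\sim T_{\Pi',\Pi}$.
\item $T_{\Pi,\Pi'}(E_\ga)\in\U^+$ for $\ga\in\Pi'\cap\Phi^+_\Pi$.
\item $\U^+\cap T_{\Pi,s_{\al_i}\Pi}(\U^+)=\U^+\cap\ker r_i$.
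\end{enumerate}
\end{prp}

These maps commute with $G_f$, and $g_*T_{\Pi,\Pi'}\sim T_{g\Pi,g\Pi'}g_*$.

\begin{lem}\label{lem:TJ}
Let $J$ have finite type, $T=T_{\Pi,\Pi^J}$ and $\ga\in\Pi\setminus J$.
\begin{enumerate}
\item $T(E_{-\al})\doteq F_\al K_\al$ and $T(F_{-\al})\doteq E_\al K_\al^{-1}$ for $\al\in J$.
\item $T(E_{\ga^J})$ and $E_\ga$ generate the same $\U_J$-bimodule. So do $T(F_{\ga^J})$ and $F_\ga$.
\item $T(E_{\ga^J})$ is killed by $r_j$ for $j\in J$, and $T(F_{\ga^J})\in F_\ga\triangleleft\U_J^-$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\al\in J$ we have $T\sim T_{\Pi,s_\al\Pi}T_{s_\al\Pi,\Pi^J}$. By Proposition \ref{prp:He}, this gives (1) and the first claim of (3). Part (2) holds for one reflection by Proposition \ref{prp:He}(1),(3), and hence in general.

The space $V=\ad(\U_J^+)(E_\ga)$ is killed by $r_j$ for $j\in J$, and $T(E_{\ga^J})\in V\U_J^+$. We have $r_j(vu)=v\,r_j(u)$ for $v\in V$, and products of the $r_j$ separate the elements of $\U_J^+$. Hence $T(E_{\ga^J})\in V$. Now apply $\omega$.
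\end{proof}

By (1), $T\sim G_{-\Id}(-\Id)_*\omega$ on $\U_{-J}$. On tensors of total weight zero, $G_{-\Id}^{\otimes2}=\Ad\,\kappa$. Therefore
\begin{equation}\label{eq:TXi}
T_{\Pi,\Pi^J}^{\otimes2}(\Xi_{-Y})=\kappa(\Xi_Y)_{21}\kappa^{-1}\qquad(Y\subset J).
\end{equation}

For supergroups the next lemma goes back to Khoroshkin and Tolstoy \cite{KT94}. We prove it in our conventions.

\begin{lem}\label{lem:twist}
Let $T=T_{\Pi,\Pi'}$. There is a unique $Z\in1+\prod_{\mu\neq0}\U^-_{-\mu}\otimes\U^+_\mu$ such that $\Omega_{\Pi,\Pi'}=\kappa Z_{21}\kappa^{-1}$ satisfies
\[
\Delta(Tx)\,\Omega_{\Pi,\Pi'}=\Omega_{\Pi,\Pi'}\,T^{\otimes2}\Delta(x).
\]
If $\Pi'=\Pi^J$, then $Z=\Xi_J$. If the distances add, then $\Omega_{\Pi,\Pi''}=\Omega_{\Pi,\Pi'}T^{\otimes2}(\Omega_{\Pi',\Pi''})$.
\end{lem}

\begin{proof}
If $Z,Z'$ are solutions, then $Z'Z^{-1}\Xi$ has the defining property of $\Xi$, so $Z=Z'$.

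Let $\Pi'=\Pi^J$, $\Omega=\kappa(\Xi_J)_{21}\kappa^{-1}$ and $\Delta_T=T^{\otimes2}\Delta T^{-1}$. We show that $\Delta(x)\Omega=\Omega\Delta_T(x)$. On $L=\U_J\U^0$ we have $\Delta_T=\Ad\,\kappa\circ\Delta^\op$ by Lemma \ref{lem:TJ}(1), so the identity holds there.

Let $\ga\notin J$ and $N=LE_\ga L$. For $x\in N$ the identity splits into a part in $N\otimes L$ and a part in $L\otimes N$. It suffices to check each part on one generator of the bimodule $N$. For the first part take $x=T(E_{\ga^J})$. By Lemma \ref{lem:TJ}(3), both coproducts contribute $x\otimes1$. This commutes with $\Omega$, since $x$ commutes with $T(F_{-\al})\doteq E_\al K_\al^{-1}$ for $\al\in J$. For the second part take $x=E_\ga$. The element $T^{-1}(E_\ga)\doteq\sigma T_{\Pi^J,\Pi}(E_\ga)$ is killed by the left derivations indexed by $-J$. So both coproducts contribute $K_\ga\otimes E_\ga=\kappa(1\otimes E_\ga)\kappa^{-1}$, which commutes with $\Omega$. The case of $F_\ga$ follows by applying $\omega^{\otimes2}$ and the flip.

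For general $\Pi'$, multiply the twists along a shortest path. The product has the required form by Proposition \ref{prp:He}(3),(4). The last claim follows from uniqueness.
\end{proof}

\subsection{Quantum supersymmetric pairs}
A \emph{Satake datum} $(\Pi,X,\theta)$ consists of a base $\Pi$, a subset $X\subset\Pi$ of finite type, and an involution $\theta$ of $(P,\chi)$ which fixes $X$ pointwise and satisfies $-\theta\Pi=\Pi^X$. The nodes in $X$ are \emph{black}, and the others are \emph{white}. An involution of $\g$ in Satake form gives a Satake datum, since $-\theta\Pi$ and $\Pi^X$ define the same positive roots. So does a super Satake diagram of \cite{SW25}, with $\theta=-w_\bullet\tau$.

Define an involution $\tau$ of the white nodes by $-\theta\al_i=\al_{\tau i}^X$. Then $\al_i-\al_{\tau i}\in P^\theta$. Let $\U^0_\theta$ be the group algebra of $P^\theta$, and put $\Ub=\U_X\U^0_\theta$. For any base, set $\omega_\theta=G_\theta(-\theta)_*\omega$. Then
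\begin{gather}
\omega_\theta(F_\al)\doteq E_{-\theta\al}K_\al^{-1},\qquad\omega_\theta(E_\al)\doteq F_{-\theta\al}K_\al,\qquad\omega_\theta(K_\la)=K_{\theta\la},\label{eq:om1}\\
\omega_\theta T_{\Pi,\Pi'}\sim T_{-\theta\Pi,-\theta\Pi'}\omega_\theta,\qquad\sigma\omega_\theta^{-1}\sigma\sim\omega_\theta.\label{eq:om2}
\end{gather}
The following normalization is modelled on that of Appel and Vlaar \cite{AV22}.

\begin{dfn}\label{def:Ui}
A \emph{quantum involution} is an automorphism $\vt\sim T_{\Pi,\Pi^X}\omega_\theta$ of $\U$ which is the identity on $\Ub$. We put $\psi=\vt^{-1}$. The \emph{iquantum supergroup} $\Ui=\Ui(\vt)$ is generated by $\Ub$ and
\[
B_i=F_i+\vt(F_i)\qquad(i\notin X).
\]
We set $B_i=F_i$ for $i\in X$.
\end{dfn}

Quantum involutions exist by Lemma \ref{lem:TJ}(1), and they depend on one nonzero parameter for each white node. As in \cite{Ko14}, they are not of order $2$ in general. For even $X$ we recover, up to extension of scalars and of the Cartan part, the algebras of \cite{SW25} with their parameters $\kappa_i$ equal to $0$.

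\begin{lem}\label{lem:xy}
\begin{enumerate}
\item $\vt^\sigma:=\sigma\psi\sigma$ is a quantum involution.
\item For white $i$ there are $x_i,y_i\in\U^+_{-\theta\al_i}$ and $c_i\in\Bbbk^\times$ with
\[
\vt(F_i)=K_i^{-1}x_i,\qquad\psi(F_i)=y_iK_i,\qquad\sigma(y_i)=c_ix_i,\qquad c_ic_{\tau i}=1.
\]
\item Put $x_i=y_i=0$ for black $i$. Then $r_i(x_j)=\lr j(y_i)$ for all $i,j$. This element lies in $\U_X^+$, and it vanishes unless $i$ is white and $j=\tau i$.
\item For white $i$,
\[
\Delta(B_i)\in B_i\otimes K_i^{-1}+1\otimes F_i+\sum_{\nu\in\al_{\tau i}+\N X}\Ub\otimes\U^+_\nu K_i^{-1}.
\]
In particular, $\Ui$ is a right coideal subalgebra.
\end{enumerate}
\end{lem}

\begin{proof}
Proposition \ref{prp:He}(3) and \eqref{eq:om2} give $\vt^\sigma\sim\omega_\theta T_{\Pi^X,\Pi}\sim\vt$, which proves (1). Thus $\vt^\sigma=\vt t$ for a rescaling $t$ that is trivial on $\U_X$; say $t(F_i)=c_iF_i$. The operation $\phi\mapsto\sigma\phi^{-1}\sigma$ is involutive, reverses products and inverts rescalings. So $\vt=t^{-1}\vt t$, and evaluation at $F_i$ gives $c_ic_{\tau i}=1$. The rest of (2) follows from \eqref{eq:om1}. Lemma \ref{lem:TJ}(3) shows that $r_j(x_i)=\lr j(y_i)=0$ for black $j$, and this gives (4).

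By weights, only the case $j=\tau i$ of (3) remains. We have
\[
K_j^{-1}(x_jF_i-F_ix_j)=\vt(F_j)F_i-\chi(\al_i,\al_j)F_i\vt(F_j),
\]
and $\psi$ maps this element to $(F_jy_i-y_iF_j)K_i$. By \eqref{eq:comm},
\[
\psi\big(K_j^{-1}r_i(x_j)K_i\big)-\psi\big(K_j^{-1}K_i^{-1}\,\lr i(x_j)\big)=K_j^{-1}\,\lr j(y_i)K_i-r_j(y_i)K_jK_i .
\]
On each side the first term lies in $\Ub$ and the second in $K_iK_j\Ub$. Since $\psi$ fixes $\Ub$ pointwise, (3) follows.
\end{proof}

Part (3) is a version of the fundamental lemma of quantum symmetric pairs; compare \cite{BK15,BW21,KY26}.

\section{Quasi $K$-matrices via the shuffle algebra}\label{sec:quasi}

In this section we construct $\Up$ in the shuffle algebra. We then use the antipode to show that it lies in the completion of $\U^+$.

\subsection{Flatness}
Let $\deg:Q\to\Z$ be $1$ on white and $0$ on black simple roots. Then $\deg\circ\,\theta=-\deg$. This grades $\U$. Let $\widehat\U$ be the algebra of series whose degrees are bounded below, and define $\widehat\U^+$ likewise.

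For a fixed sign, let $\cA^\pm$ be generated by $\Ub$ and all $F_i$, $E_iK_i^{\pm1}$, $K_i^{\pm1}$. Thus $\cA^-$ is the algebra $U^{\mathrm{poly}}$ of \cite{KY20,KY26}. The algebra $\cA^\pm$ is the sum of the spaces $\U^-\U^+_\mu K_\la$ with $\la\in\pm(\mu+Q^+)+P^\theta$. As $\deg$ vanishes on $Q\cap P^\theta$, we obtain
\begin{equation}\label{eq:A}
\cA^+\cap\cA^-=\cA:=\U^-\U_X^+\U^0_\theta,\qquad\Ui\subset\cA^-,\qquad\psi(\Ui)\subset\cA^+.
\end{equation}

\begin{dfn}\label{def:flat}
The algebra $\Ui$ is \emph{flat} if the component of lowest degree of each nonzero element of $\Ui$ lies in $\cA$.
\end{dfn}

For a word $\bj$, write $B_\bj$ and $F_\bj$ for the corresponding monomials. If $u\in\Ub$, then $B_\bj u$ is $F_\bj u$ plus terms of higher degree. So in the flat case we can subtract lowest components one after another. The process stops because $\cA$ vanishes in positive degrees. Hence $\Ui$ is flat if and only if the $B_\bj$, for $F_\bj$ in a monomial basis of $\U^-$, form a basis of $\Ui$ over $\U_X^+\U^0_\theta$.

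For white $i$ put $\beta_i=\al_i-\theta\al_i=\beta_{\tau i}$, and let $\Lambda=\sum_i\N\beta_i$. The recursion below is that of \cite{BW18,BK19}, read in $\Sh$ instead of $\U^+$.

\begin{prp}\label{prp:formal}
There is a unique $\Up\in\prod_\mu\Sh_\mu$ with $\Up_0=1$ and
\begin{equation}\label{eq:left}
\lr j(\Up)=-x_j\Up\qquad(j\in\I).
\end{equation}
Its weights lie in $\Lambda$, it commutes with $\U_X^+$, and
\begin{equation}\label{eq:right}
r_i(\Up)=-\Up y_i\qquad(i\in\I).
\end{equation}
\end{prp}

\begin{proof}
The constant term of a series of words and its images under the $\lr j$ can be prescribed freely, and they determine the series. So \eqref{eq:left} defines $\Up$ recursively, with weights in $\Lambda$. For the same reason, a solution of \eqref{eq:left} with zero constant term vanishes. Since $\Lambda\subset(1-\theta)Q$, we have $\chi_i\Up=\Up$ for black $i$ and $\chi_i\Up=\chi_{\tau i}\Up$ for white $i$.

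Let $i$ be black. Then $E_i=\vt(E_i)$ commutes with $\vt(F_j)$ for white $j$, so $x_jE_i=\chi(\al_i,\al_j)E_ix_j$. By \eqref{eq:Leibniz}, $E_i\Up-\Up E_i$ solves \eqref{eq:left}, and therefore it vanishes.

For any $i$, the series $Z=r_i(\Up)+\Up y_i$ has zero constant term. As $r_i$ and $\lr j$ commute,
\[
\lr j(Z)=-x_jZ-r_i(x_j)\,\chi_i(\Up)+\chi_j(\Up)\,\lr j(y_i).
\]
The last two terms cancel by Lemma \ref{lem:xy}(3). Hence $Z=0$.
\end{proof}

A \emph{weighting} is a homomorphism $d:Q\to\Z$ with $d\circ\theta=-d$ which is positive on white simple roots. We extend it by zero on $P^\theta$, and we apply it to words through their weights.

\begin{thm}\label{thm:flat}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\Ui$ is flat.
\item[(b)] For each $\mu$ and $\sfp\in\cI_\mu$ there is a weighting $d$ with $\sfp(B)\in\sum_{d(\bj)<d(\mu)}B_\bj\Ub$.
\item[(c)] $\Up\in\widehat\U^+$.
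\end{enumerate}
In this case $b\Up=\Up\psi(b)$ for all $b\in\Ui$, and
\begin{equation}\label{eq:char}
\Ui=\{a\in\cA^-\mid a\Up\in\Up\cA^+\}.
\end{equation}
\end{thm}

\begin{proof}
Since $\sfp(F)=0$, (a) implies (b) with $d=\deg$.

Assume (b). We show by induction on the height of $\mu$ that $\Up_\mu\in\U^+$. Let $\sfp\in\cI_\mu$, and choose $d$ as in (b). The algebra $\cA^-$ acts on the lowest weight Verma module $\U^+[t^{\pm1}]$, where $K_\la$ acts on the generator by $t^{d(\la)}$. The action of $\Ub$ does not involve $t$. By \eqref{eq:comm}, the element $t^{d(\al_i)}B_i$ acts as
\[
\chi_i^{-1}\circ(\lr i+x_i)-t^{2d(\al_i)}r_i .
\]
Let $D_i$ be the value of this operator at $t=0$. By (b), $\sfp(D)$ vanishes on $\U^+$.

The $D_i$ are also defined on series of words, and they kill $\Up$ by Proposition \ref{prp:formal}. Only the $\Up_\nu$ with $\mu-\nu\in Q^+$ contribute to the constant term of $\sfp(D)\Up$. By induction, the constant term of $\sfp(D)\Up_\mu$ is therefore zero. In its expansion, the terms containing some $x_i$ have the wrong weight. Those containing some $r_i$ vanish, since then $i$ is black and $r_i(\Up_\mu)=0$. What remains is $\pm\epsilon(\mu)^{-1}$ times the scalar product of $\sfp$ and $\sigma\Up_\mu$. Thus $\sigma\Up_\mu\in\cI_\mu^\perp=\U^+_\mu$, which proves (c).

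Assume (c). By \eqref{eq:comm}, equations \eqref{eq:left} and \eqref{eq:right} say that $B_i\Up=\Up\psi(B_i)$ for all $i$. Also $\Up$ commutes with $\U_X^+\U^0_\theta$. This gives the intertwining relation and the inclusion $\subset$ in \eqref{eq:char}. If $a\Up=\Up a'$ with $a\in\cA^-$ and $a'\in\cA^+$, then $a$ and $a'$ have the same lowest component. It lies in $\cA$ by \eqref{eq:A}. This proves (a). Subtracting elements $B_\bj u$ successively shows that $a\in\Ui$.
\end{proof}

\subsection{The antipode argument}
Suppose that $c_i=c_{\tau i}$ for all white $i$. The distinct $\beta_i$ are linearly independent, so there is a multiplicative map $c:\Lambda\to\{\pm1\}$ with $c(\beta_i)=c_i$.

\begin{thm}\label{thm:antipode}
If $c_i=c_{\tau i}$ for all white $i$, and $\epsilon(\mu)c(\mu)\neq-1$ for all $\mu\in\Lambda$, then $\Ui$ is flat.
\end{thm}

\begin{proof}
By \eqref{eq:left} and \eqref{eq:right}, both $\sigma\Up$ and $\sum_\mu c(\mu)\Up_\mu$ solve the equations $\lr j(Z)=-c_jx_jZ$ with $Z_0=1$. So they are equal, and \eqref{eq:antipode} gives
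\[
\underline S(\Up_\mu)=\epsilon(\mu)c(\mu)\Up_\mu .
\]
Let $\mu\neq0$, and assume that $\Up_\nu\in\U^+$ for all $\nu$ of smaller height. Then all $\lr i(\Up_\mu)$ and $r_i(\Up_\mu)$ lie in $\U^+$. Write the deconcatenation of $\Up_\mu$ as $\Up_\mu\otimes1+1\otimes\Up_\mu+\sum u'\otimes u''$. The last sum lies in
\[
(\Sh\otimes\U^+)\cap(\U^+\otimes\Sh)=\U^+\otimes\U^+ .
\]
The antipode axiom now gives
\[
\big(1+\epsilon(\mu)c(\mu)\big)\Up_\mu=-\sum\underline S(u')u''\in\U^+ .
\]
Hence $\Up_\mu\in\U^+$, and Theorem \ref{thm:flat} applies.
\end{proof}

\begin{exa}
Let $X=\emptyset$, and let $i=\tau i$ be odd isotropic. Then $c_i=1$ and $\epsilon(2\al_i)=-1$. Indeed $\Ui$ is not flat, since $\Up_{2\al_i}\neq0$ and $\U^+_{2\al_i}=0$. This is the case excluded in \cite{SW25,CRZ26}.
\end{exa}

We return to Example \ref{ex:super}. Let $\cO\subset\Bbbk$ be the valuation ring and $\mathfrak m$ its maximal ideal. Let $\U_\cO$ be generated over $\cO$ by $E_i$, $F_i/2\hbar$, the $K_\mu$ and the elements $(K_{(\la,0)}-1)/\hbar$. Reduce modulo $\mathfrak m$, and identify the last element with the vector of $\h$ dual to $\la$. As usual, the result is $U(\tilde\g)\rtimes\langle\varrho\rangle$, where $\tilde\g$ is generated by $\h$ and elements $e_i,f_i$ satisfying the Chevalley relations. The quotient of $\tilde\g$ by its largest ideal meeting $\h$ trivially is $\g$. We obtain a specialization map
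\[
\U_\cO\to U(\g)\rtimes\langle\varrho\rangle,\qquad E_i\mapsto e_i,\quad F_i/2\hbar\mapsto f_i\varrho^{p(i)},\quad K_i\mapsto\varrho^{p(i)}.
\]

\begin{thm}\label{thm:super}
Let $\theta$ be an involution of $\g$ in Satake form. There is a quantum involution $\vt$ which preserves $\U_\cO$ and specializes to $\theta$, and for which $\Ui$ is flat.
\end{thm}

\begin{proof}
We first normalize the maps of Proposition \ref{prp:He}(1) so that they preserve $\U_\cO$. Take $T(E_{-\al})=F_\al K_\al/2\hbar$ and $T(E_{\ga+m\al})=\ad(E_\al^m)(E_\ga)$. By the formulas of \cite[Section 6]{He10}, $T(F_{\ga+m\al})$ is then a unit times $F_\ga\triangleleft F_\al^m$, divided by the product of the numbers \eqref{eq:m} for $0\le s<m$. Each of these numbers has valuation $1$, as required. The map $\omega_\theta$ can be normalized likewise.

So some quantum involution preserves $\U_\cO$. By the formulas on generators it induces an automorphism of $\tilde\g$, and hence of $\g$. This automorphism agrees with $\theta$ on $\h$ and on the black generators. After rescaling by a complex character trivial on $X$, we get a quantum involution $\vt$ specializing to $\theta$.

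Let $i$ be white and $\ga=-\theta\al_i$. Let $\bar x_i,\bar y_i$ be the specializations of $x_i/2\hbar$ and $y_i/2\hbar$. Since $\theta^2=1$, Lemma \ref{lem:xy}(2) gives
\[
\bar y_i=\theta(f_i)=(-1)^{p(i)}\bar x_i .
\]
The map $\underline S$ specializes to the antipode of the enveloping superalgebra, which sends $\bar y_i\in\g$ to $-\bar y_i$. As $\underline S(y_i)=\epsilon(\ga)c_ix_i$, we get $\epsilon(\ga)c_i\equiv-(-1)^{p(i)}$ modulo $\mathfrak m$. Now $\epsilon(\mu+\nu)=\epsilon(\mu)\epsilon(\nu)\chi(\mu,\nu)$ and $\beta_i=\al_i+\ga$, so
\[
\epsilon(\beta_i)c_i\equiv1\pmod{\mathfrak m}.
\]
In particular $c_i\equiv\pm1$. If $\tau i\neq i$, multiplying $\vt(F_i)$ by $s\in1+\mathfrak m$ divides $c_i$ by $s$. So we can arrange that $c_i=\pm1$, and then $c_{\tau i}=c_i$.

Finally, the $\beta_i$ are even, so $\epsilon$ is multiplicative on $\Lambda$ modulo $\mathfrak m$. Hence $\epsilon(\mu)c(\mu)\equiv1$ for all $\mu\in\Lambda$, and Theorem \ref{thm:antipode} applies.
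\end{proof}

For white $i$, the element $B_i/2\hbar$ specializes to $(f_i+\theta f_i)\varrho^{p(i)}$. The elements $f_i+\theta f_i$ generate $\g^\theta$ together with $\h^\theta$ and the black generators.

\section{Relative braid group symmetries of \texorpdfstring{$\mathrm i$}{i}quantum supergroups}\label{sec:braid}

In this section we prove Theorem \ref{B}. The idea of defining the symmetries by conjugation with a quasi $K$-matrix is due to Wang and Zhang \cite{WZ23}. Unlike \cite{WZ23,SZ26}, we need no computations in real rank two.

\subsection{Construction}
Let $J\supset X$ have finite type, with $J\setminus X$ stable under $\tau$. Then $(J,X,\theta)$ is a Satake datum. We denote its iquantum supergroup by $\Ui_J\subset\Ui$. Its series $\Up_J$ is the part of $\Up$ with weights in $\Z J$. In particular, $\Ui_J$ is flat if $\Ui$ is.

Let $\Pi'=\mathbf r_J\Pi=(\Pi^J)^{-X}$ be the base obtained by changing the signs of the roots in $\Phi_J\setminus\Phi_X$. Put $J'=\theta J$. A comparison of positive roots shows that $(\Pi',X,\theta)$ is a Satake datum and that
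\[
J'\subset\Pi',\qquad(\Pi')^{J'}=\Pi^X,\qquad\mathbf r_{J'}\Pi'=\Pi .
\]
For $\ga\in\Pi\setminus J$, let $\ga'$ be the element of $\Pi'$ in $\ga+\Z J$. Fix $T=T_{\Pi',\Pi}:\U_\Pi\to\U_{\Pi'}$, and put $\vt'=T\vt T^{-1}$. Note that $T\,T_{\Pi,\Pi^X}\sim T_{\Pi',\Pi^X}$.

\begin{lem}\label{lem:reflect}
\begin{enumerate}
\item $\vt'$ is a quantum involution.
\item $T\psi$ maps $\Ui_J$ onto $\cB:=\Ui_{J'}(\vt')$.
\item $\cB\,T(F_\ga)\,\cB=\cB F_{\ga'}\cB$ for $\ga\in\Pi\setminus J$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $T(\Ub)=\Ub$. By \eqref{eq:om2},
\[
T\vt\sim T_{\Pi',\Pi^X}\omega_\theta\sim T_{\Pi',(\Pi')^X}T_{(\Pi')^X,\Pi^X}\omega_\theta\sim T_{\Pi',(\Pi')^X}\omega_\theta T .
\]

(2) Put $\cE_\al=\Ub E_\al\Ub$ and $\cF_\al=\Ub F_\al\Ub$. Let $i\in J$ be white. Lemma \ref{lem:TJ}(2) gives $\vt^\sigma(\cF_{\al_i})=\cE_{\al_{\tau i}}K_i^{-1}$, so $\psi(\cF_{\al_i})=\cE_{\al_{\tau i}}K_i$. By Lemma \ref{lem:TJ}(1),(2),
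\[
T(\cE_{\al_{\tau i}})=T_{\Pi',\Pi^X}(\cE_{-\theta\al_i})=\cF_{\theta\al_i}K_{\theta\al_i}.
\]
Hence $T\psi(\cF_{\al_i})=\cF_{\theta\al_i}$. The algebra $\Ui_J$ is generated by $\Ub$ and the spaces $(1+\vt)\cF_{\al_i}$. Since $T\psi$ intertwines $\vt$ and $\vt'$, the claim follows.

(3) Put $N=\cB F_{\ga'}\cB$ and $V=F_{\ga'}\triangleleft\U_{J'}^-$. Since $F_{\ga'}\triangleleft E_j=0$ for $j\in J'$, the space $V$ is stable under $\U_{J'}\U^0$. Let $V_n$ be its part obtained by applying words with $n$ white letters. We show by induction that $V_n\subset N$. The space $N$ is stable under $\triangleleft\,\U_X$, so $V_0\subset N$. Let $v\in V_n$, and let $i\in J'$ be white. The identity $vb=b_{(1)}(v\triangleleft b_{(2)})$ and Lemma \ref{lem:xy}(4) give
\[
v\triangleleft F_i\in vB_i-B_i(v\triangleleft K_i^{-1})+\Ub V_{n-1}\subset N .
\]
So $V\subset N$. By Lemma \ref{lem:TJ}(2),(3),
\[
T(F_\ga)\in\Ub\,T_{\Pi',\Pi^X}(F_{\ga^X})\,\Ub\subset\Ub V\Ub\subset N .
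\]

Now apply this inclusion with $\Pi$ and $\Pi'$ exchanged, using the quantum involution $\vt^\sigma$. We have $T_{\Pi,\Pi'}\sim\sigma T^{-1}\sigma$ and $\Ui_J(\vt^\sigma)=\sigma\psi(\Ui_J)$. Thus $T^{-1}(F_{\ga'})\in\psi(\Ui_J)F_\ga\psi(\Ui_J)$. Applying $T$ and (2) gives the reverse inclusion.
\end{proof}

\begin{thm}\label{thm:braid}
Suppose that $\Ui_J$ is flat. There is a unique algebra isomorphism $\mathbf T_J:\Ui(\vt)\to\Ui(\vt')$ such that
\begin{equation}\label{eq:TJ}
b\,\Up_J=\Up_J\,T^{-1}(\mathbf T_Jb).
\end{equation}
It equals $T\psi$ on $\Ui_J$. If $T(F_\ga)=\sum_kb_kF_{\ga'}b_k'$ with $b_k,b'_k\in\cB$, then $\mathbf T_J(B_\ga)=\sum_kb_kB_{\ga'}b_k'$. If $\Ui(\vt)$ is flat, then so is $\Ui(\vt')$.
\end{thm}

\begin{proof}
We apply isomorphisms to series one weight at a time. Put $\Up'=T\psi(\Up_J)$.

\emph{Step 1: the components of $\Up'$ lie in $\U^+_{J'}$.} An element of $\U^+$ commuting with $\U_X$ is killed by $r_j$ for black $j$, by \eqref{eq:comm}. Iterating Proposition \ref{prp:He}(5), we see that $T_{\Pi,\Pi^X}^{-1}$ maps it into $\U^+$. The same holds for $\U^-$, by applying $\omega$.

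Let $u$ be the component of $\Up_J$ of weight $\mu$. Both $u$ and $K_\mu$ commute with $\U_X$, and $\theta\mu=-\mu$. By the observation above and Lemma \ref{lem:TJ}(1),
\[
T(u)\doteq T_{\Pi',\Pi^X}T_{\Pi,\Pi^X}^{-1}(u)=yK_{\theta\mu},
\]
where $y\in\U^-$ has weight $\mu$ and commutes with $\U_X$. Then $y_1=T_{\Pi',(\Pi')^X}^{-1}(y)$ lies in $\U^-$. Hence $T\psi(u)=(\vt')^{-1}T(u)\doteq\omega_\theta^{-1}(y_1K_{\theta\mu})$ lies in $\U^+$.

\emph{Step 2: the isomorphism.} For $b\in\Ui_J$, equation \eqref{eq:TJ} holds with $\mathbf T_Jb=T\psi(b)$. Applying $T\psi$ to it gives $b\Up'=\Up'(\vt')^{-1}(b)$ for $b\in\cB$. By Step 1, $\Up'$ commutes with $F_{\ga'}$. Therefore
\[
\iota(y)=y+\vt'\big((\Up')^{-1}y\Up'\big)
\]
defines a $\cB$-bimodule map $\cB F_{\ga'}\cB\to\cB B_{\ga'}\cB$ with $\iota(F_{\ga'})=B_{\ga'}$.

Take $y=T(F_\ga)$, which is allowed by Lemma \ref{lem:reflect}(3), and write $y\Up'=\Up'z$. Applying $\vt T^{-1}=T^{-1}\vt'$ gives $\vt(F_\ga)\Up_J=\Up_JT^{-1}\vt'(z)$. As $F_\ga$ commutes with $\Up_J$, we get
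\[
B_\ga\Up_J=\Up_J\,T^{-1}(\iota(y)).
\]
So \eqref{eq:TJ} defines an injective homomorphism into $\Ui(\vt')$, given by the stated formulas. Its image contains $\cB$ and $\iota(y)$. By Lemma \ref{lem:reflect}(3) it contains every $B_{\ga'}$, so $\mathbf T_J$ is surjective.

\emph{Step 3: flatness.} Let $\deg_J$ count the simple roots outside $J$. This function is the same for $(\Pi,J)$ and $(\Pi',J')$. Put $\tilde B_i=B_i$ for $i\in J$, and $\tilde B_i=F_i$ otherwise. Let $\cA_J=\sum_\bj\tilde B_\bj\Ub$ be the algebra which they generate together with $\Ub$. Define $\cA_{J'}\subset\U_{\Pi'}$ in the same way.

Let $\Ui(\vt)$ be flat. Its monomial basis shows that the $\deg_J$-lowest component of each of its elements lies in $\cA_J$. The map $a\mapsto T(\Up_J^{-1}a\Up_J)$ preserves $\deg_J$, and it sends $\cA_J$ into $\cA_{J'}$ by Lemma \ref{lem:reflect}. So the $\deg_J$-lowest component of each element of $\Ui(\vt')$ lies in $\cA_{J'}$.

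Now work in $\U_{\Pi'}$. Each $a\in\cA_{J'}$ lies in $\cA^-$ and satisfies $a\Up'\in\Up'\cA^+$. So its $\deg$-lowest component lies in $\cA$. For $\sfp\in\cI_\mu$ we can therefore write $\sfp(\tilde B)=\sum\tilde B_\bj u_\bj$, where $u_\bj\in\Ub$, $\deg_J\bj=\deg_J\mu$ and $\deg\bj<\deg\mu$. By the previous paragraph, $\sfp(B)-\sum B_\bj u_\bj$ is a sum of terms $B_\bj u$ with $\deg_J\bj<\deg_J\mu$. Thus Theorem \ref{thm:flat}(b) holds with $d=n\deg_J+\deg$ for large $n$.
\end{proof}

\subsection{Factorization and braid relations}
Let $(\Pi^*,X^*,\theta)$ be another Satake datum. Both $\Phi_X$ and $\Phi_{X^*}$ consist of the roots fixed by $\theta$. Suppose that a white $\al_i\in\Pi$ is negative for $\Pi^*$, and put $J=X\cup\{i,\tau i\}$. The degree function of $\Pi^*$ vanishes on $X$ and takes the same negative value on $\al_i$ and $\al_{\tau i}$. So all positive roots in $\Phi_J\setminus\Phi_X$ are negative for $\Pi^*$. Hence $J$ has finite type, and $\mathbf r_J\Pi$ lies on a shortest path from $\Pi$ to $\Pi^*$. Subsets $J$ of this form have \emph{real rank one}.

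It follows that, for general $J$, there is a \emph{reduced chain}
\[
\Pi=\Pi_0,\ \Pi_1,\ \dots,\ \Pi_n=\mathbf r_J\Pi,\qquad\Pi_k=\mathbf r_{J_k}\Pi_{k-1},
\]
in which each $J_k$ has real rank one and the distances add. Choose $T_k=T_{\Pi_k,\Pi_{k-1}}$ with $T=T_n\cdots T_1$, and transport $\vt$ along the chain.

\begin{thm}\label{thm:factor}
The algebra $\Ui_J$ is flat if and only if all the $\Ui_{J_k}$ are flat. In this case
\begin{equation}\label{eq:factor}
\Up_J=\Up_{J_1}\cdot T_1^{-1}(\Up_{J_2})\cdots(T_{n-1}\cdots T_1)^{-1}(\Up_{J_n}),
\end{equation}
and $\mathbf T_J=\mathbf T_{J_n}\cdots\mathbf T_{J_1}$. In particular, this product does not depend on the reduced chain.
\end{thm}

\begin{proof}
The formula for $\mathbf T_J$ follows from \eqref{eq:TJ} and \eqref{eq:factor}. For the other claims we may assume that $J=\Pi$. If $\Ui$ is flat, then so are the $\Ui_{J_k}$, by Theorem \ref{thm:braid}.

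Suppose that the $\Ui_{J_k}$ are flat, and let $Z$ be the right side of \eqref{eq:factor}. Since $J_k\subset\Phi^+_\Pi$, Proposition \ref{prp:He}(3),(4) gives $Z\in\widehat\U^+$. Moreover $Z$ commutes with $\Ub$, and $Z-1$ has only degrees $\geq2$. By Theorem \ref{thm:braid} and Lemma \ref{lem:reflect}(2),
\[
Z^{-1}\Ui Z=T^{-1}\big(\Ui(\vt')\big)=\psi(\Ui).
\]
For white $i$, the element $a=Z^{-1}B_iZ-\psi(B_i)$ thus lies in $\cA^+$, and $ZaZ^{-1}$ lies in $\cA^-$. If $a\ne0$, its lowest component lies in $\cA$. But $a$ has only degrees $\geq1$, so $a=0$. By \eqref{eq:comm}, $Z$ solves \eqref{eq:left}. Hence $\Up=Z$, and $\Ui$ is flat.
\end{proof}

If $J\setminus X$ consists of two $\tau$-orbits, there are exactly two reduced chains. The equality of the two products is the braid relation.

\begin{cor}\label{cor:indep}
Let $\Phi$ be finite and $\Ui$ flat. Every Satake datum $(\Pi^*,X^*,\theta)$ with the same $\theta$ has a flat iquantum supergroup isomorphic to $\Ui$.
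\end{cor}

\begin{proof}
We use induction on the distance from $\Pi$ to $\Pi^*$. Choose $\al\in\Pi$ negative for $\Pi^*$. If $\al$ is white, apply Theorem \ref{thm:braid}.

If $\al$ is black, put $\Pi'=s_\al\Pi$, $\Pi''=-\theta\Pi'$ and $T=T_{\Pi',\Pi}$. Then $(\Pi',s_\al X,\theta)$ is a Satake datum, and
\[
T\vt\sim T\,T_{\Pi,\Pi''}T_{\Pi'',\Pi^X}\omega_\theta\sim T_{\Pi',\Pi''}\omega_\theta T .
\]
So $T\vt T^{-1}$ is a quantum involution. By Lemma \ref{lem:TJ}(2), $T$ matches the bimodules $\cF_\ga$ of the white nodes. Hence it matches the algebras $\Ui$ and the algebras $\cA$. It also preserves $\deg$, and therefore flatness.
\end{proof}

\section{Weyl group operators via odd reflections}\label{sec:Weyl}

In this section $\g$ is basic and $(P,\chi)$ is as in Example \ref{ex:super}. We construct operators for all elements of the Weyl group $W$ of $\g_{\bar0}$.

An \emph{operator} is a family of linear endomorphisms of the finite-dimensional weight modules which commutes with all homomorphisms. Operators on pairs of modules are defined similarly, and $\Delta(\sfg)$ denotes the action of $\sfg$ on tensor products.

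A \emph{twisted isomorphism} is a pair $(\phi,\Omega)$. Here $\phi:\U_{\Pi'}\to\U_\Pi$ is an algebra isomorphism which acts on the $K_\la$ through an automorphism of $(P,\chi)$, and $\Omega$ is an invertible operator on pairs of modules with
\[
\Delta(\phi x)\,\Omega=\Omega\,\phi^{\otimes2}\Delta(x).
\]
The map $\phi$ acts on operators by pulling back modules. By naturality, the displayed identity then holds for operators $x$ too. Twisted isomorphisms form a groupoid under
\[
(\phi,\Omega)(\phi',\Omega')=\big(\phi\phi',\ \Omega\,\phi^{\otimes2}(\Omega')\big).
\]
A twisted automorphism is \emph{inner} if there is an invertible operator $\sfg$ with
\begin{equation}\label{eq:inner}
\sfg\,x=\phi(x)\,\sfg,\qquad\Delta(\sfg)=\Omega\,(\sfg\otimes\sfg).
\end{equation}
In this case $\phi$ acts on all operators as conjugation by $\sfg$. Inner automorphisms are closed under products and inverses. They are also closed under conjugation by any $(\phi',\Omega')$, which replaces $\sfg$ by $\phi'(\sfg)$. We write $\approx$ for equality modulo inner automorphisms.

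The pairs $(G_f,\kappa_f)$ are inner. So are rescalings with trivial twist, since characters of $Q$ extend to $P$. We give $g_*$ the trivial twist and put $\TT_{\Pi,\Pi'}=(T_{\Pi,\Pi'},\Omega_{\Pi,\Pi'})$. In the next two proofs we write $E,F,K$ for $E_\al,F_\al,K_\al$.

\begin{lem}\label{lem:even}
If $\al\in\Pi$ is not isotropic, then $\TT_{\Pi,s_\al\Pi}(s_\al)_*$ is inner.
\end{lem}

\begin{proof}
Put $v=(\sqrt{-1})^{p(\al)}q^{(\al,\al)/2}$ and $n(\la)=2(\la,\al)/(\al,\al)$. Consider weight modules which are locally finite over $\U_\al$. A highest weight $\la$ for $\U_\al$ satisfies $\chi(\al,\la)^2=v^{2k}$ for some $k\in\N$. So $n(\la)\in2^{p(\al)}\Z$ for all weights $\la$, and $\zeta(\la)=\chi(\al,\la)v^{-n(\la)}$ is a sign. We have $\zeta(\al)=1$, and $\zeta$ is trivial if $\al$ is even.

The operators $E$, $\zeta F/(v-v^{-1})$ and $\zeta K$ define an integrable action of $U_v(\mathfrak{sl}_2)$. Our coproduct is conjugate to Lusztig's by the operator $\eta=\zeta(\la)^{n(\mu)/2}$ on $M_\la\otimes N_\mu$; for even $\al$ we take $\eta=1$. Let $\sft$ be Lusztig's operator $T''_{i,1}$. It reflects weights and satisfies $\sft E\sft^{-1}\doteq FK$ and $\sft F\sft^{-1}\doteq EK^{-1}$. By \cite[Proposition 5.3.4]{Lu93}, for Lusztig's coproduct it acts on tensor products as $\sft\otimes\sft$ times the inverse of his quasi $R$-matrix. The operator $\eta$ commutes with $\sft\otimes\sft$, and conjugation by $\eta$ removes the factors $\zeta$ from that series. Hence
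\begin{equation}\label{eq:Lus}
\Delta(\sft)=(\sft\otimes\sft)\,\Xi_\al .
\end{equation}

Let $\ga\in\Pi\setminus\{\al\}$ and $V=\ad(\U_\al)(E_\ga)$. The action map $V\otimes M\to M$ is $\U_\al$-linear, and $\ad(F)(E_\ga)=0$. So \eqref{eq:Lus} shows that $\sft E_\ga\sft^{-1}$ is the image of $E_\ga\in V$ under $\sft$. This is a nonzero multiple of $\ad(E^m)(E_\ga)$. The same argument applies to the action map $M\otimes(F_\ga\triangleleft\U_\al)\to M$, where $x$ acts on the second factor by $\triangleleft\,S^{-1}(x)$. It gives $\sft F_\ga\sft^{-1}\doteq F_\ga\triangleleft F^m$.

So $\Ad\,\sft$ agrees with $T_{\Pi,s_\al\Pi}(s_\al)_*$ on the generators, up to scalars independent of $M$. The scalars for $E_\ga$ and $F_\ga$ are mutually inverse, as the commutator shows on a parabolic Verma module with $K_\ga^2\neq1$. Thus the two maps differ by a rescaling. Finally, \eqref{eq:TXi} turns \eqref{eq:Lus} into $\Delta(\sft)=\Omega_{\Pi,s_\al\Pi}(\sft\otimes\sft)$.
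\end{proof}

\begin{lem}\label{lem:odd}
For every $\al\in\Pi$, the twisted automorphism $(\phi,\Omega)=\TT_{\Pi,s_\al\Pi}\TT_{s_\al\Pi,\Pi}$ is inner.
\end{lem}

\begin{proof}
For non-isotropic $\al$ it is, up to rescaling, the square of the one in Lemma \ref{lem:even}. Let $\al$ be isotropic. Then $E^2=F^2=0$, $K$ anticommutes with $E$ and $F$, and $\Xi_\al=1+F\otimes E$. By \eqref{eq:TXi},
\[
\Omega=(1+EK^{-1}\otimes KF)(1+FK^2\otimes K^{-2}E).
\]
Put $z=1+FKE$. Up to a Cartan factor, this is the inverse of Drinfeld's element for $\mathfrak{gl}(1|1)$. The defining relations give $z^{-1}=1-K^{-2}FKE$ and
\[
zE=E,\quad Ez=K^2E,\quad Fz=F,\quad zF=K^2F,\quad\omega(z)=1+EK^{-1}F=K^{-2}z .
\]
Using these identities, we find that $\Delta(z)$ and $\Omega(z\otimes z)$ both equal
\[
z\otimes1+K^2\otimes FKE+FK^2\otimes E+KE\otimes FK .
\]

It remains to show that $\Ad\,z\sim\phi$. We have $zEz^{-1}=K^{-2}E\doteq\phi(E)$. For $\ga\neq\al$ put $a=\chi(\al,\ga)$ and $e=EE_\ga-aE_\ga E$. Then $Ke=-aeK$, and \eqref{eq:comm} gives $eF=Fe-(1-a^2)K^{-1}E_\ga$. Hence
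\[
(E_\ga+FKe)z=E_\ga+FKe+aFKE_\ga E=zE_\ga .
\]
If $a^2=1$, then $e=0$ and $\phi(E_\ga)\doteq E_\ga$. Otherwise Proposition \ref{prp:He}(1) gives
\[
\phi(E_\ga)\doteq FKe+a^{-1}eFK=(1-a^{-2})(E_\ga+FKe).
\]
In both cases $zE_\ga z^{-1}\doteq\phi(E_\ga)$. The claim for $F$ and the $F_\ga$ follows by applying $\omega$.
\end{proof}

For an automorphism $g$ of $(P,\chi)$ which permutes the bases, put $\TT_g=\TT_{\Pi,g\Pi}\,g_*$.

\begin{thm}\label{thm:Weyl}
We have $\TT_{\Pi,\Pi'}\TT_{\Pi',\Pi''}\approx\TT_{\Pi,\Pi''}$ for any three bases, and $\TT_g\TT_h\approx\TT_{gh}$. For every $w\in W$, the twisted automorphism $\TT_w$ is inner.
\end{thm}

\begin{proof}
If the distances add, the first claim follows from Proposition \ref{prp:He}(2) and Lemma \ref{lem:twist}. By induction we may therefore assume that $\Pi'$ and $\Pi''$ are adjacent. If the distances do not add, then $\TT_{\Pi,\Pi'}\approx\TT_{\Pi,\Pi''}\TT_{\Pi'',\Pi'}$, and Lemma \ref{lem:odd} applies. The second claim follows, since $g_*\TT_{\Pi,h\Pi}\approx\TT_{g\Pi,gh\Pi}g_*$.

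The group $W$ is generated by the reflections $s_\al$, where $\al$ is a non-isotropic element of some base $\Pi'$; see \cite{Se11}. For such $\al$, the first claim gives
\[
\TT_{s_\al}\approx\TT_{\Pi,\Pi'}\big(\TT_{\Pi',s_\al\Pi'}(s_\al)_*\big)\TT_{\Pi,\Pi'}^{-1}.
\]
This is inner by Lemma \ref{lem:even}.
\end{proof}

\section{Universal $K$-matrices for quantum supersymmetric pairs}\label{sec:K}

In this section we compute the coproduct of $\Up$ and combine it with Theorem \ref{thm:Weyl}. We assume throughout that $\Ui$ is flat, and we put
\[
\sfk=\Up^{-1},\qquad R_\theta=\kappa_\theta\Xi_X,\qquad R^\psi=\kappa_\theta\,(\psi\otimes\Id)(\Xi).
\]

\subsection{The coproduct of the quasi $K$-matrix}
In this subsection the Satake datum is arbitrary. Since $\kappa^{-1}\kappa_\theta$ commutes with $\U_X\otimes\U_X$, we have $R_\theta=(\Omega_{\Pi,\Pi^X})_{21}\kappa_\theta$. So Lemma \ref{lem:twist} and the definition of $\omega_\theta$ give
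\begin{equation}\label{eq:Rtheta}
\Delta^\op(\vt x)R_\theta=R_\theta\,\vt^{\otimes2}\Delta(x),\qquad\vt^{\otimes2}(R_\theta)=R_\theta .
\end{equation}
For Kac--Moody algebras, the next formula is due to \cite{BK19,AV22}.

\begin{prp}\label{prp:coproduct}
We have $\Delta(\sfk)=R_\theta^{-1}\,\sfk_2\,R^\psi\,\sfk_1$.
\end{prp}

\begin{proof}
The right side equals
\begin{equation}\label{eq:expand}
\Xi_X^{-1}\Big(\sum_\mu K_\mu\otimes\sfk_\mu\Big)\,(\psi\otimes\Id)(\Xi)\,(\sfk\otimes1).
\end{equation}
So both sides lie in $\prod_{\nu\in Q^+}\widehat\U\otimes\U^+_\nu$, and both have the component $\sfk\otimes1$ at $\nu=0$.

Let $b\in\Ui$, so that $\Delta(b)\in\Ui\otimes\U$. Conjugation by $\sfk_1$, $R^\psi$, $\sfk_2$ and $R_\theta^{-1}$ transforms $\Delta(b)$ successively into
\[
(\psi\otimes\Id)\Delta(b),\qquad(\psi\otimes\Id)\Delta^\op(b),\qquad\psi^{\otimes2}\Delta^\op(b),\qquad\Delta(\psi b).
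\]
Hence the difference $D$ of the two sides satisfies $D\Delta(B_i)=\Delta(\psi B_i)D$ for all $i$.

Suppose that $D_\nu\neq0$, with $\nu$ of minimal height; then $\nu\ne0$. We have
\[
\Delta(B_i)\in1\otimes F_i+\U\otimes\U^+K_i^{-1},\qquad\Delta(\psi B_i)\in1\otimes F_i+F_i\otimes K_i^{-1}+\U\otimes\U^+K_i .
\]
Comparing components in $\widehat\U\otimes\U^+_{\nu-\al_i}K_i$ by means of \eqref{eq:comm}, we get $(\Id\otimes r_i)D_\nu=0$ for all $i$. So $D_\nu=0$, a contradiction.
\end{proof}

For a finite-dimensional weight module $M$ we regard $R$ as an element of $\U\otimes\End(M)$. Here $\kappa_f=\sum_\la K_{f\la}\otimes\mathrm{pr}_\la$, where $\mathrm{pr}_\la$ projects onto $M_\la$.

\begin{prp}\label{prp:leg}
The element $L=(R^\psi)_{21}\,\sfk_2\,R$ lies in $\Ui\otimes\End(M)$.
\end{prp}

\begin{proof}
Write
\[
L=\Ad\,\kappa_\theta\big((\Id\otimes\psi)(\Xi_{21})\big)\cdot\Ad\,\kappa_\theta(\sfk_2)\cdot\kappa_\theta\kappa\cdot\Xi .
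\]
The first legs of the four factors lie in $\sum_\nu\U^+_\nu K_{-\nu}$, $\sum_{\mu\in\Lambda}\Bbbk K_{-\mu}$, $\U^0_\theta$ and $\U^-$. So $L\in\cA^-\otimes\End(M)$. By Proposition \ref{prp:coproduct},
\[
\sfk_1L=(R_\theta)_{21}\Delta^\op(\sfk)R=(R_\theta)_{21}R\,\Delta(\sfk).
\]
The first leg of $(R_\theta)_{21}R$ lies in $\cA$, and $\psi(\U^-)\subset\cA^+$. Hence \eqref{eq:expand} gives $\sfk_1L=L'\sfk_1$ with $L'\in\cA^+\otimes\End(M)$. Now apply \eqref{eq:char} to the matrix entries of $L$.
\end{proof}

\subsection{The universal $K$-matrix}
From now on $\g$ is basic.

\begin{thm}\label{thm:K}
Let $\pi\in W\theta$ and $(\phi,\Omega)\approx\TT_\pi$. There is an invertible operator $\sfg$ such that $\cK=\sfg\Up^{-1}$ satisfies
\begin{equation}\label{eq:K}
\cK b=\phi^{-1}(b)\cK\quad(b\in\Ui),\qquad\Delta(\cK)=(\phi^{-1})^{\otimes2}(\Omega^{-1}R_{21})\,\cK_2R^{\phi^{-1}}\cK_1 .
\end{equation}
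In particular, we have the following cases.
\begin{enumerate}
\item If $\theta\in W$, we can take $(\phi,\Omega)=(\Id,1)$. Then $\cK$ commutes with $\Ui$, and
\[
\Delta(\cK)=R_{21}\cK_2R\cK_1=\cK_1R_{21}\cK_2R .
\]
The element $\mathbb K=R_{21}\cK_2R$ lies in $\Ui\otimes\End(M)$, commutes with $\Delta(\Ui)$, and satisfies
\[
(\Delta\otimes\Id)\mathbb K=R_{32}\mathbb K_{13}R_{23},\qquad(\Id\otimes\Delta)\mathbb K=R_{32}\mathbb K_{13}R_{23}\mathbb K_{12}.
\]
Thus the $\Ui$-modules form a braided module category, in the sense of \cite{Ko20}, over the finite-dimensional weight modules of $\U$.
\item If $\pi\Pi=\Pi$, we can take $(\phi,\Omega)=(\pi_*,1)$. Then $\Delta(\cK)=R_{21}\cK_2R^{\phi^{-1}}\cK_1$.
\item If $-\theta\in W$, we can take $(\phi,\Omega)=(\omega,R_{21})$. Then $\Delta(\cK)=\cK_2R^\omega\cK_1$, and
\[
R\,\cK_2R^\omega\cK_1=\cK_1R^\omega\cK_2\,R .
\]
\end{enumerate}
\end{thm}

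\begin{proof}
Note that $\theta\Pi=(-\Pi)^{-X}$. Consider the twisted automorphism
\[
\TT_{\Pi,-\Pi}\,\TT_{-\Pi,\theta\Pi}\;\theta_*\,(G_{1+\theta},\kappa\kappa_\theta),
\]
which is $\approx\TT_\theta\approx\TT_\pi$ by Theorem \ref{thm:Weyl}. By Proposition \ref{prp:He}(2),
\[
T_{\Pi,-\Pi}T_{-\Pi,\theta\Pi}\sim T_{\Pi,\Pi^X}T_{\Pi^X,-\Pi}T_{-\Pi,\theta\Pi}\sim T_{\Pi,\Pi^X}T_{-\theta\Pi,\theta\Pi}.
\]
Lemma \ref{lem:TJ}(1) and \eqref{eq:om1} give $T_{-\theta\Pi,\theta\Pi}\theta_*G_{1+\theta}\sim\omega_\theta$. So the underlying automorphism is $\vt$, up to rescaling. By Lemma \ref{lem:twist} and \eqref{eq:TXi}, the twist is
\[
R_{21}\kappa^{-1}\cdot\kappa^2\Xi_X\kappa^{-2}\cdot\kappa\kappa_\theta=R_{21}R_\theta .
\]
Hence $(\phi,\Omega)^{-1}(\vt,R_{21}R_\theta)$ is inner. Let $\sfg$ be an operator for it as in \eqref{eq:inner}. Since $\vt^{\otimes2}$ fixes $R_\theta$, we obtain
\[
\sfg\,\psi(x)=\phi^{-1}(x)\,\sfg,\qquad\Delta(\sfg)=(\phi^{-1})^{\otimes2}(\Omega^{-1}R_{21})\,\sfg_1\sfg_2\,R_\theta .
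\]
Now \eqref{eq:K} follows from $\sfk b=\psi(b)\sfk$ and Proposition \ref{prp:coproduct}.

Case (2) is immediate. In case (3) we use $\TT_{-\Id}(G_{\Id},\kappa)\approx(\omega,R_{21})$ and $(R^\omega)_{21}=R^\omega$. The reflection equations in (1) and (3) follow from $R\Delta(\cK)=\Delta^\op(\cK)R$.

In case (1) we have $\mathbb K=\sfg_2L$, which lies in $\Ui\otimes\End(M)$ by Proposition \ref{prp:leg}. It commutes with $\Delta(\Ui)$ because $\cK_2$ commutes with $\Delta^\op(\Ui)\subset\U\otimes\Ui$. The first formula for $\mathbb K$ follows from the coproduct of $R$. For the second, two applications of the Yang--Baxter equation give
\begin{align*}
(\Id\otimes\Delta)\mathbb K&=R_{21}R_{31}\cdot R_{32}\cK_3R_{23}\cK_2\cdot R_{13}R_{12}\\
&=R_{32}R_{31}\cK_3\,R_{21}R_{23}R_{13}\,\cK_2R_{12}\\
&=R_{32}\,R_{31}\cK_3R_{13}\,R_{23}\,R_{21}\cK_2R_{12}.\qedhere
\end{align*}
\end{proof}

\begin{rmk}
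Case (1) covers every flat pair of type $B(m,n)$, $F(3|1)$ or $G(3)$, since the even root systems of these types have no nontrivial isometric diagram automorphism. For $\mathfrak{gl}(m|n)$, the involution acts on the roots as an element of $W$ or of $-W$. With the corresponding action on $\h^*$, these are cases (1) and (3). In general, $\pi$ can be chosen to preserve the positive even roots. Then only isotropic roots separate $\Pi$ from $\pi\Pi$, and $\Omega$ is a finite sum in $\U\otimes\U$.
\end{rmk}

\begin{rmk}
For Lie algebras, $\sfg$ is a product of Lusztig's operators and a function on weights, and Theorem \ref{thm:K}(1),(2) is due to \cite{BK19,Ko20}. For infinite-dimensional $\g$ we obtain only the $\psi$-twisted formula of Proposition \ref{prp:coproduct}. We have worked with the Drinfeld--Jimbo form of $\U$, rather than the universal form of \cite{CRZ26}. Our arguments do not compute the lower order terms of the Serre relations of $\Ui$; for these, see \cite{CRZ26,CS26}.
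\end{rmk}

\end{document}
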